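# Every planar (2,0)-sparse graph is a contact graph of circular arcs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple graph has a contact representation by circular arcs if and only if it is planar and every $s$ vertices span at most $2s$ edges. This answers the main question of Alam, Eppstein, Kaufmann, Kobourov, Pupyrev, Schulz and Ueckerdt. The plane embedding may be prescribed, and so may the choice of which arc ends at each contact.

## 1. Introduction

In a *contact representation*, vertices are interior-disjoint curves, and an edge is an end of one curve lying in the interior of another. A graph is *$(2,k)$-sparse* if any $s\ge2$ vertices span at most $2s-k$ edges. The following was known.

- Arbitrary curves represent exactly the planar $(2,0)$-sparse graphs (Hliněný [9]).
- Segments represent exactly the planar $(2,3)$-sparse graphs (Thomassen; see [1]). De Fraysseix and Ossona de Mendez [7] characterized the contact systems that can be redrawn with segments.
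- Circular arcs represent the plane $(2,2)$-sparse graphs, the plane graphs of maximum degree 4, and duals of plane Laman graphs (Alam et al. [1]). Cruickshank, Kitson, Power and Shakir [3] extended the $(2,2)$ result to the flat torus.

Alam et al. asked whether every simple planar $(2,0)$-sparse graph is a contact graph of circular arcs, if the embedding may be changed. To my knowledge this was open even for $(2,1)$-sparse graphs.

A *contact system of pseudo-segments* is a contact representation in which the contact points are distinct and any two curves have at most one contact. We call the left and right of a curve its two *banks*.

**Theorem 1.** *Every contact system of pseudo-segments can be redrawn with circular arcs. The redrawing preserves the plane embedding, the curve and bank on which each end lies, and the order of the contacts along each bank.*

**Corollary 2.** *A simple graph is a contact graph of circular arcs if and only if it is planar and $(2,0)$-sparse. In particular, these graphs can be recognized in polynomial time.*

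The corollary follows from Theorem 1 and [9]. Simplicity cannot be dropped, by an example in [1]. Theorem 1 does not prescribe how the contacts on opposite banks of a curve interleave.

**Outline.** We first draw $x$-monotone systems with parabolas, and hence with nearly straight arcs (§3). The obstructions to monotonicity are *traps*, subsystems with at most one way out (§4). We define two kinds of subsystem that can be shrunk to points and later reinserted, whatever the directions of the incident curves (§5). We then show that such contractions remove all traps (§6).

Besides Menger's theorem, we use three standard facts.

- **(F1)** [4] Label the vertices of a connected loopless plane graph by distinct reals. Suppose the minimum and maximum lie on the outer face and every other vertex has a smaller and a larger neighbour. Then the embedding can be drawn with these abscissae and $x$-monotone edges.
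- **(F2)** [8] The relation "lies above" among non-crossing $x$-monotone curves is acyclic.
- **(F3)** [5] Give distinct points on the unit circle positive weights, each less than half the total. Then some Möbius automorphism of the disc moves their centre of mass to $0$.

## 2. Systems and drawings

A *system* is a finite set of *objects*, each a curve or a *node* (a point). Each end of a curve is free, or lies at a node, or is a *contact*: an interior point of another curve, its *host*. No two ends share a contact, and there are no other intersections. All systems are *simple*: two curves have at most one contact, although they may share nodes.

The *vertices* are the contacts, nodes and free ends. A *side* of a face is a maximal part of its boundary running along one bank of one curve. *Sliding* changes the interleaving of contacts on opposite banks of a curve. We identify systems that differ by sliding and orientation-preserving homeomorphism.

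A *drawing* uses circular arcs in $\mathbb C\cup\{\infty\}$, including straight ones. Contacts are transversal, and the curves at a node have distinct directions. Drawings are *stable*: we may perturb the supporting circles, keeping the incidences at nodes, and move each contact to the nearby intersection. The same holds for parabolas.

**Insertion.** Let $v$ be a node of a drawing $D$, with no loop at $v$. Let $D'$ be a drawing whose unbounded curves are rays with the directions of the curves leaving $v$. Place a copy of $D'$ scaled by $\lambda$ at $v$. Replace each curve $c$ ending at $v$ by the arc through the start of the matching ray, the other end of $c$, and a fixed third point of $c$. As $\lambda\to0$ this arc tends to $c$, and its magnification by $1/\lambda$ tends to the ray. So for small $\lambda$ we get a drawing.

If $c$ passes through $\infty$, we use $\infty$ as the third point. If $c$ is a ray, we translate it instead. One curve may also pass through $v$, provided $D'$ has a matching straight curve through $\infty$. Its circle is then left unchanged.

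**Exposure.** An interior point $z$ of a side is *$\varepsilon$-exposed* if the cone $\{\zeta:\operatorname{Im}(\zeta-z)>\varepsilon|\operatorname{Re}(\zeta-z)|\}$ lies in the adjacent face. A side is $\varepsilon$-exposed if it contains such a point. We use the following facts freely.

- Points of the same side close to $z$ are $2\varepsilon$-exposed.
- The segment between two $\varepsilon$-exposed points has absolute slope at most $\varepsilon$. Hence rays from exposed points into their cones are disjoint if their directions are in the boundary order.
- Insertion preserves the exposure of sides of $D$, up to a constant factor. It does the same for $D'$ if the cone at $v$ misses $D$.

## 3. Strips

A *strip* is a system between two vertical walls with these properties:

- its curves are graphs of functions;
- its free ends are those of one curve $a$ on the left wall and of curves $r_1,\dots,r_m$ (from top to bottom) on the right wall;
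- its other vertices have distinct abscissae;
- every node has curves going both left and right.

When $m=1$ we write $b=r_1$. Except in Lemma 5, we allow *fans*: several ends at one contact, all on the same bank.

The faces other than the top and bottom ones are *cells*. A cell has a left tip, and it either has a right tip or reaches the wall.

Fix the abscissae. A *solution* assigns to each curve a polynomial of degree at most 2, so that curves sharing a vertex agree there. Solutions are taken modulo a common affine function. The *gap* $g_f$ of a cell $f$ is its upper boundary minus its lower boundary. Its *openings* are $g_f'$ at the left tip and $-g_f'$ at the right tip. Let $\rho_v$ be the sum of the openings at a vertex $v$.

The *load* of $v$ on the face above it is the slope of its highest right curve minus that of its highest left curve. Its load on the face below is the slope of its lowest left curve minus that of its lowest right curve. The two loads sum to $\rho_v$. At a contact, the load on the far bank of the host is $0$. At a node, write the loads as $\rho_v/2\pm\mu_v$.

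The *parameters* of a solution are the $\mu_v$, the second derivatives $\kappa_c$ of the curves, and the differences $\sigma_i=r_i'-r_{i+1}'$ at the wall. Call a cell *open* if its gap is positive in its interior and its openings are positive. Call it *flat* if its gap vanishes. A solution with all cells open is a *parabolic drawing*.

The next lemma is a dual form of Tutte's barycentric method, which was applied to contact systems in [6].

**Lemma 3.** *Any parameters determine a unique solution, which depends linearly on them. Suppose that $\mu=0$, that $\sigma\ge0$, and that $\kappa_c\le\kappa_d$ whenever $c$ is directly above $d$. Then all loads are nonnegative and every cell is open or flat.*

*Proof.* The measure $-g_f''$ consists of the density $\kappa_{\rm lower}-\kappa_{\rm upper}$ and the loads on $f$. A unit mass contributes its two barycentric coordinates to the two openings of $f$. If $f$ reaches the wall, the mass contributes $1$ to the left opening, which also receives $\sigma_i$.

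Thus $\rho=M\rho+h$, where $h$ is linear in the parameters and $M\ge0$ has column sums at most $1$. From each vertex, a positive fraction is lost to an outer face or passed to a vertex further left. So $M^k\to0$ and $\rho=\sum_kM^kh$. This determines the gaps and loads, from which the polynomials are built from left to right.

Under the sign hypotheses, $h\ge0$. Hence each gap is concave and nonnegative, and so each cell is open or flat. ∎

**Clusters.** In a solution satisfying these sign hypotheses, join two curves if they bound a common flat cell. Call the nontrivial components *clusters*. The curves of a cluster $N$ share one polynomial, so every cell between two of them is flat.

If a vertex $v$ gives a share of $\rho_v$ to a flat cell of $N$, then $\rho_v=0$. All cells with a tip at $v$ are then flat, and all curves at $v$ belong to $N$. Suppose a curve of $N$ ends at $v$, strictly inside the horizontal span of $N$. Some curve of $N$ passes that abscissa. So either the host at $v$ is in $N$, or the preceding observation applies to $v$.

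Thus $N$ is itself a strip with $m=1$, after adding a node and a terminal curve at each extreme where necessary. The equations for its cells are the same as in the whole strip, and involve no other cells. This gives:

> **(O)** Take a parabolic drawing of each cluster with the given abscissae. Adding a small positive multiple of their parameters $\kappa,\mu$ opens every flat cell and keeps the other cells open.

**Lemma 4.** *A strip with $m=1$ has a parabolic drawing with any prescribed abscissae in the given order.*

*Proof.* Induct on the number of cells. If there is a cell, then by (F2) some curve bounds a cell from above and has nothing above it. Give that curve $\kappa=-1$ and set all other parameters to $0$. Some cell is then open, so every cluster has fewer cells. Apply (O). ∎

The next lemma is the main use of simplicity. Call $r_i$ *remote* if it differs from $a$ and has no contact with $a$.

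**Lemma 5.** *Given a strip without fans and $\sigma_1,\dots,\sigma_{m-1}>0$, there is a parabolic drawing with these $\sigma_i$ in which $a,r_1,\dots,r_m$ are straight. The abscissae may change, but not their order. If $r_1$ is remote, we can require $a'<r_1'$. If $r_m$ is remote, we can require $a'>r_m'$. For $m\ge2$ both requirements can be met at once.*

*Proof.* Induct on the number of vertices. For a given number, the case $m\ge2$ uses the case $m=1$, which uses only strips with fewer vertices.

**The case $m\ge2$.** Take the *straight solution*, with $\kappa=\mu=0$. Which cells are flat depends neither on the abscissae nor on $\sigma>0$. Each cluster contains at most one $r_i$.

If a cluster contains both $a$ and some $r_i$, draw it by the case $m=1$ and choose the abscissae accordingly. Draw every other cluster by Lemma 4. Subtract a common polynomial to make its member of $\{a,r_1,\dots,r_m\}$, if any, straight. Now (O) gives the drawing. Note that its abscissae do not depend on $\sigma$, and that it is arbitrarily close to the straight solution.

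In the straight solution, $r_1'-a'$ and $a'-r_m'$ are the total loads on the top and bottom faces. They are nonnegative and have positive sum. So at most one requirement fails; say $r_1'=a'$ with $r_1$ remote.

If $a$ and $r_1$ lie in one cluster, the case $m=1$ supplies the sign. Otherwise the top boundary has a vertex $v$ whose two top curves lie in no common cluster. Since $\rho_v=0$, this vertex is a node, and the face below it is not a flat cell. Give $v$ a small $\mu_v>0$. The compensating negative load travels only through open cells, and these pass nothing to flat cells or to the top face. So now $r_1'-a'=\mu_v>0$. Apply (O) at a smaller scale.

**The case $m=1$.** If $a=b$, use Lemma 4 and subtract $a$. Otherwise let $A$ be the right end of $a$ and $B$ the left end of $b$.

We use the following gluing. Cut the strip by a vertical line. Suppose both halves are drawn with the cut curves straight, and the left and right slopes of each cut curve have the same sum $2s$. Translate the right half by $(L,sL)$. Replace each cut curve by the parabola with its two ends and its old slope at the left end. As $L\to\infty$, this parabola tends to the given line near each half. Differences of consecutive parabolas are concave, and hence positive between the halves. By stability we get a parabolic drawing.

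*Suppose $A=B$.* This vertex is a node. Treat $a\cup b$ as one curve, and apply Lemma 4 separately above and below it, making it horizontal. Then tilt $b$ slightly in either direction.

*Suppose $A$ is left of $B$.* Cut between them. Draw both halves by induction with $\sigma\equiv1$, the right half as a mirror image. The gluing condition survives any shear of the right half, so $b'-a'$ is arbitrary.

*Suppose $B$ is left of $A$,* say with $a$ above $b$. Assume first that $B$ is not a contact on $a$, and cut just left of $B$. Some curve crosses the cut below $a$, so both halves have fewer vertices.

In the right half, consider the straight solution with $\sigma=1$ on the cell directly below $a$ and $\sigma=0$ elsewhere. That cell continues past $B$, above $b$. Follow its load to the right, from tip to tip, going upward at nodes. The load never crosses $b$, so it reaches the top face. Hence $b'>a'$.

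This inequality persists for nearby positive $\sigma$, and for the drawing given by the case $m\ge2$. Draw the left half with the same $\sigma$. Glue so that the two lines carrying $a$ coincide. Then $a$ and $b$ are straight and $b'>a'$.

Symmetrically, if $A$ is not a contact on $b$, we obtain $b'<a'$. By simplicity at least one construction applies, and both apply when $b$ is remote. ∎

**Thin drawings.** Multiply the ordinates of a parabolic drawing by a small $\varepsilon$. Replace each parabola by the circular arc through its ends and midpoint. In the coordinates $(x,y/\varepsilon)$ these arcs converge to the parabolas, so by stability we get a drawing. Straight curves stay straight, and every top side is $O(\varepsilon)$-exposed.

## 4. Traps

A *two-pole system* has two marked vertices, its *poles*, on the outer boundary of one component. Each pole is a free end or a node, and there are no other free ends. Rays from the poles to infinity would divide the outer face into a top face and a bottom face.

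The top face is always declared *blind*. The bottom face is blind only when we say so. No node is isolated in a blind face.

Draw *arrows* between objects as follows. A curve points to the objects on which it ends. A node points to the curves ending at it, and to all objects on each non-blind face incident with it.

The *exits* of a set $W$ of objects are:

- the ends of its curves that are free or lie on objects outside $W$;
- its nodes that are poles or point to an object outside $W$.

A *trap* is a set that contains a curve and has at most one exit.

We *augment* the system as follows. In each non-blind face, place a 2-connected plane graph of dummy nodes and curves. Join it to every side and every node of the face by two dummy curves, all starting at different dummy nodes. Dummies are deleted once they have been drawn.

Regard the result as a plane graph, in which we may subdivide edges. A *directed path* may leave a node along any edge. It may leave a contact or subdivision point only along the curve passing through it.

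**Lemma 6.** *Consider an augmented trap-free two-pole system, with any interleaving of its contacts.*

1. *Each non-pole vertex has directed paths to the two poles that share only their start. Hence any two vertices have disjoint directed paths to the poles.*
2. *The system is homeomorphic to a strip with $m=1$, after adding a terminal curve at any pole that is a node.*
3. *If $z$ and $z'$ have disjoint directed paths to the left and right poles respectively, we may put $z$ to the left of $z'$.*

*Proof.* (1) Let $D(v)$ be the set of vertices other than $v$ from which every directed path to a pole uses $v$. By Menger's theorem we must show that every $D(v)$ is empty.

Suppose not, and choose $v$ with $D(v)\ne\emptyset$ and $D(v)\cup\{v\}$ maximal. Then $v$ is a pole or has two paths as in (1). In particular, if a curve passes through $v$, both neighbours of $v$ along it lie outside $D(v)$.

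Let $W$ consist of the original nodes in $D(v)\cup\{v\}$, and the original curves that have an interior vertex in $D(v)$ or end at a node in $D(v)$. All vertices of these curves lie in $D(v)\cup\{v\}$.

If a node on or in a non-blind face lies in $D(v)$, then so does the dummy graph of that face, apart from $v$. All original objects on that face then lie in $W$. It follows that $W$ contains a curve, and that its only possible exit is at $v$. So $W$ is a trap, a contradiction.

(2), (3) We use the rubber-band argument of [10, 2]. Give the poles the values $0$ and $1$. Let the value of every other vertex be a positively weighted average of the values of its out-neighbours.

Concentrating the weights along two disjoint paths makes the values at their starts close to $0$ and $1$. The values are rational functions of the weights, so by (1) they are distinct for generic weights. Every non-pole vertex then has a smaller and a larger out-neighbour, and the values are monotone along each curve. Apply (F1). ∎

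## 5. Islands and sprouts

In a system without nodes, a *patch* is a set of curves with connected outer boundary that contains everything this boundary encloses. We allow it at most one *loose* end, meaning an end that does not lie on a curve of the patch. The loose end must lie in the outer face, and its curve is the *stem*. Outside curves may touch the stem only beyond the patch's own contacts on the same bank.

The *legs* are the stem and the ends of outside curves on the other curves of the patch. To *contract* the patch, slide the outside contacts on the stem outward. Then shrink everything except the outer piece of the stem to a node.

A patch is *flexible* if it can be drawn with its legs as rays in any distinct directions having the correct cyclic order. A flexible patch can be inserted at its node in any drawing.

### Islands

An *island* is a patch without a stem that has, for each $\varepsilon>0$, a drawing with these properties:

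- one outer side runs along the real axis through $\infty$, with the outer face above it;
- every outer side is $\varepsilon$-exposed.

**Lemma 7.** *Any outer side of an island can be chosen as the one through $\infty$. Islands are flexible.*

*Proof.* Choose finitely many $\varepsilon$-exposed points $z_j=x_j+iy_j$, including one on each side and one for each leg, in the boundary order. Put
$$\Phi(z)=z+i\min_j\bigl(y_j+\varepsilon|\operatorname{Re}z-x_j|\bigr).$$
Then $\Phi(x_j)=z_j$, and $\Phi$ embeds the upper half-plane in the outer face. It changes the direction of every chord by $O(\varepsilon)$.

Let $N$ lie in the closed upper half-plane. Write $\Psi$ for $\Phi$ in the coordinates $-1/(z-N)$ on the source and $-1/(\zeta-\Phi(N))$ on the target. Since
$$\frac1{z'-N}-\frac1{z-N}=\frac{z-z'}{(z-N)(z'-N)},$$
the map $\Psi$ also changes chord directions by $O(\varepsilon)$, uniformly in $N$.

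Hence the image of a cone with apex $p$ contains the parallel cone at $\Psi(p)$, narrowed by $O(\varepsilon)$. Indeed, the narrowed cone misses the boundary of the image and contains the image of the axis. Taking $N$ to be a point $x_j$ belonging to the desired side, and rotating slightly, proves the first claim.

Now let leg directions $\theta_j$ be given. We may add legs so that there are at least three, and we now index only the points chosen for legs. Partition the circle of directions into intervals $I_j$ shorter than $\pi$, with $\theta_j$ interior to $I_j$.

By (F3), some Möbius map takes the half-plane to the exterior of the unit disc and takes $x_j$ to $e^{i\varphi_j}$, with $\sum|I_j|e^{i\varphi_j}=0$. Let $N$ be its pole. Let $h$ be the step function equal to $\varphi_j$ on $I_j$, lifted to a nondecreasing function with $h(\theta+2\pi)=h(\theta)+2\pi$.

Suppose $h$ increases by $\tau<\pi$ on an interval of length $l\le2\pi$. Since $\int_0^{2\pi}e^{ih}=0$, we have $l\cos(\tau/2)\le2\pi-l$. Therefore
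$$l\le\pi\sec^2(\tau/4)\le\pi+\tau,$$
where the last step is convexity on $[0,\pi]$. The bound $l\le\pi+\tau$ is trivial for $\tau\ge\pi$. So $\theta-h(\theta)$ oscillates by at most $\pi$, and after a rotation $|\theta-h(\theta)|\le\pi/2$.

The open cones at $e^{i\varphi_j}$ with directions in $I_j$ thus lie outside the disc. They are disjoint: at radius $R$, the ray from $e^{i\varphi}$ with direction $\theta$ has argument $\theta-\arcsin(\sin(\theta-\varphi)/R)$, which increases in both $\theta$ and $\varphi$. For small $\varepsilon$, the images of these cones under $\Psi$ contain the required rays. ∎

### Sprouts

Sprouts are defined recursively. A *sprout* is a patch with a stem $b$, together with a *model* obtained by contracting disjoint smaller islands and sprouts. The model must satisfy two conditions.

- **(S1)** Nodes on its outer boundary are sprouts. The legs other than $b$ end on curves of the model.
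- **(S2)** The stem hosts a contact of the model. On each bank that has contacts, let $t$ be the one nearest the loose end, made by a curve $a$. Detaching $a$ at $t$ gives a trap-free two-pole system $K$.

The poles of $K$ are the free ends of $a$ and $b$. Its bottom face is the former bounded face at $t$.

**Lemma 8.** *Every sprout has the following properties, for all small $\varepsilon>0$.*

1. *It is flexible. If the prescribed directions are within $\varepsilon$ of horizontal, some pointing left and some right, then the sides facing the upward gap between legs can be made $O(\varepsilon)$-exposed.*
2. *Let $\ell$ be an outer boundary point on a model curve $w\ne b$ that has no contact with $b$. The sprout can be drawn with $b$ prolonged along the real axis, through $\infty$, to end at $\ell$. The sides of the two resulting faces are $\varepsilon$-exposed from above and from below, respectively.*
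3. *Let both ends of an outside curve $u$ be legs. They divide the outer boundary into a back part, containing the stem, and a front part. There is a drawing in which $u$ runs along the real axis through $\infty$ and the front sides are $\varepsilon$-exposed. The stem and the back legs are rays with distinct directions pointing into the lower half-plane.*

Lemma 7 and part 1 have the following consequence.

> **(X)** In a thin drawing whose top boundary nodes are sprouts, we can insert all islands and sprouts so that every resulting top side is $O(\varepsilon)$-exposed.

*Proof of Lemma 8.* By induction, (X) holds for the nodes of the model. We construct a drawing for an arbitrary outer boundary point $\ell$ on a model curve $w\ne b$. Let $B$ be the inner end of $b$.

**Step 1: for one choice of $t$, there are disjoint directed paths in $K$ from $\ell$ to $t$ and from $B$ to the loose end of $b$.** Use the same dummies for both choices. Try either choice. If it fails, Lemma 6 gives disjoint paths $\pi_2$ from $B$ to $t$, and $\pi_1$ from $\ell$ to a first point $c$ on $b$.

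A directed path can leave $b$ only at its ends, so $\pi_2$ and a piece of $b$ form a simple closed curve. It encloses the bank of $t$ between $B$ and $t$, and $\ell$ lies outside it. Thus $c$ is on the other bank, which has a last contact $t'$.

If $c=t'$, the paths $\pi_1$ and $\pi_2$, the latter continued along $b$, work for $t'$. Otherwise take a directed path $\pi$ from $\ell$ to $t'$. Consider $\pi_1$, followed by $b$ from $c$ outward, and closed through the outer face. This curve separates $\pi_2$ from the last piece of $\pi$. So the part of $\pi$ after its last meeting with $\pi_1$ avoids $\pi_2$ and $b$. Together with an initial part of $\pi_1$, it gives the required path to $t'$.

**Step 2: two halves.** Reflecting if necessary, Lemma 6 turns $K$ into a strip from $a$ to $b$ with $\ell$ to the left of $B$. Cut it vertically at $\ell$. Let $r_1=w,\dots,r_m$ be the cut curves. If $a$ is among them, slide everything below $a$ to the right of the cut, so that $a=r_m$.

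Draw the right half by Lemma 5, with $b$ horizontal and the $r_i$ of slopes $s_1<\dots<s_m$. By simplicity, $a$ has no contact with $b$ in $K$. So we can require $s_m>0$ if $r_m=a$. In part 2 we also require $s_1<0$; there $w\ne a$, so the requirements are compatible.

Draw the left half with $a$ straight and the $r_i$ of slopes $-s_i$. Pass to thin drawings with the same $\varepsilon$, prolong the straight curves to infinity, and apply (X).

**Step 3: assembly.** Put $Q=0$ and $P=-2i$. Let $b$ be the positive real axis. Let $r_i$ be the left arc of the circle through $P$ and $Q$ with slope $\varepsilon s_i$ at $Q$. Its slope at $P$ is $-\varepsilon s_i$.

If $a=r_m$, continue this circle past $P$. Since $s_m>0$, it meets $b$ from below at a point $t\approx2\varepsilon s_m$. Otherwise, draw $a$ as the right-hand arc from $P$ to $t=\sqrt\varepsilon$ whose slope at $P$ is the slope of $a$ in the left half.

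The result is nearly a unit circle with a tangent ray. Insert the right half at $Q$, keeping $a$ through $P$. Then insert the left half at $P$, rotated by $\pi$. The outer sides at $Q$ are $O(\varepsilon)$-exposed from above, and those at $P$ from below.

**Part 1.** Rotate so that the stem points right. Choose $\ell$ at the leg whose direction is nearest to that of the negative axis, or arbitrarily if the stem is the only leg. Attach the upward legs at $Q$ and the downward legs at $P$, at exposed points. A leg pointing exactly left is attached at the leftmost point of $w$.

In the nearly horizontal case, the upward gap contains neither $\ell$ nor the stem. So all its sides lie in the half that faces up.

**Part 2.** Since $s_1<0$, the negative axis, followed from $-\infty$, first meets the drawing on $w$, near $2\varepsilon s_1$. The meeting is transversal.

**Part 3.** Choose $\ell$ on the front part, next to an end of $u$. Then $u$ has one end in each half. Fix a small $\delta$ and take $\varepsilon\ll\delta^2$.

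Before inserting, draw $u$ as the right arc of the circle through $P$ and $Q$ with slope $\delta$ at $Q$. It runs outside $a$ and crosses the axis at a point $z\approx2\delta$. Stop $b$ at $z$. Draw the back legs at $Q$ as arcs to $z$ between $b$ and $u$. Draw those at $P$ as arcs to $z$ just inside $u$. All these directions lie in the exposure cones of the halves, so we can attach matching rays there.

Now send $z$ to $\infty$ and the exterior of the circle of $u$ to the upper half-plane. Only the $r_i$ rise above the real axis, and they do so at angles $O(\delta)$. After insertion, the front sides are $O(\delta)$-exposed. ∎

## 6. Removing all traps

Fix a system $\Sigma$ without nodes or free ends. Fix a family $\mathcal I$ of disjoint islands of $\Sigma$ covering as many curves as possible.

We start from two kinds of two-pole system:

- $\Sigma$ together with a horizontal line above it;
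- a patch of $\Sigma$ in which one curve has been cut into two pole curves, with one auxiliary curve added that has an end on a pole curve.

An *admissible* system is obtained from one of these by contracting the islands of $\mathcal I$ in it and some sprouts. We require that no island lies on a blind face, and that no curve has the same blind face on both banks. Its *size* is the number of uncut curves of $\Sigma$ it represents.

A patch without a loose end contains no pole curve or auxiliary curve, so it is a patch of $\Sigma$. If it is assembled from objects of an admissible system or of the models of its sprouts, including at least one curve, then **it is not an island**. Otherwise it could replace the members of $\mathcal I$ inside it.

**Proposition 9.** *Every admissible system can be made trap-free by the contractions in Cases 1 and 2 below.*

*Proof.* Induct on the size, and then on the number of objects.

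The *hull* of a set adds all objects in its bounded faces. The hull of a trap is a trap. Let $W$ be an inclusion-minimal hull of a trap. It has two properties.

- **(M1)** No trap inside $W$ omits an object on the outer boundary of $W$.
- **(M2)** A node of $W$ other than its exit meets the outer face of $W$ only in blind faces. In particular, such boundary nodes are sprouts.

For (M2), all objects on a non-blind face at such a node lie in $W$. That face is therefore a bounded face of $W$: it cannot be the bottom face, which carries both poles.

By (M1) and (M2), the outer boundary of $W$ is connected. We show that Cases 1 and 2 reduce the number of objects, and that Cases 3 and 4 cannot occur.

### Case 1: the exit is an end of a curve $b$

First, $b$ hosts a curve of $W$. Otherwise, by (M2), $W\setminus\{b\}$ has at most one exit, so by (M1) it is a single node. Then $b$ has the same blind face on both banks, which is excluded.

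Next, each bank of $b$ meets the outer face of $W$ only in the side next to the exit. Otherwise we could discard the objects cut off between two such sides, contrary to (M1). So outside contacts on $b$ can be slid outward.

A trap in a system $K$ as in (S2) cannot contain both $a$ and $b$, so it would violate (M1). Condition (S1) holds by (M2) and because no node of $W$ is an exit. Thus $W$ is the model of a sprout. It has at least three objects, so contracting it reduces their number.

### Case 2: the exit is a sprout $X$ whose stem is not in $W$

Replace $X$ by its model. We claim that $W$ becomes the model of a larger sprout with the same stem. Condition (S1) is inherited from $X$ and (M2).

For (S2), suppose that $U$ is a trap in the new system $K$. If $U$ contains a curve of the old model, its intersection with that model is a trap of the old $K$. Otherwise $U\cap(W\setminus\{X\})$ is a trap violating (M1). So (S2) holds, and we contract the larger sprout.

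We record a property of these two contractions, which follows by induction on their number.

> **(C)** Each new node corresponds to a set of objects of the starting system with at most one exit. Either this set includes the stem, and the only possible exit is its loose end; or it excludes the stem, and the only possible exit is a node of the starting system.

### Case 3: the exit is an island $J$

Choose an angle at $J$ in the outer face of $W$, and let $e$ be the next end at $J$ clockwise. This end is not a bridge of $W$, since the part behind it would violate (M1).

Detach $e$, and take $e$ and $J$ as poles. A trap cannot contain both $J$ and the curve of $e$, so by (M1) there are no traps.

By Lemmas 6 and 4, this system has a parabolic drawing from $e=(-1,0)$ to $J=(0,0)$. Add a large multiple of $-x(1+x)$, so that the drawing lies above the axis and meets it transversally. Make it thin and apply (X) to the nodes other than $J$.

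By Lemma 7, draw $J$ so that the side on which $e$ lies is the real axis through $\infty$. Use a much smaller exposure parameter. Attach the remaining legs at exposed points and insert this drawing at the origin.

The end $e$ now lies on its proper side, and all outer sides of $W$ are $O(\varepsilon)$-exposed. So $W$ expands to an island, a contradiction.

### Case 4: there is no exit, or the exit is a sprout $X$ whose stem is in $W$

If $X$ exists, replace it by its model. Consider the resulting system on its own, with its outer face blind. It has no exit.

Let $S$ be a minimal nonempty subset closed under arrows. Then $S$ is strongly connected. Let $\widehat S$ be its hull and $F$ its outer face. By (M2) and (S1), the nodes on $F$ are sprouts. We show that $\widehat S$ expands to an island.

**Step 1: no curve has $F$ on both banks.** Otherwise, slide to make an edge of that curve a bridge. Each of the two parts, together with that curve, is a trap with a smaller hull. If $W$ has no exit, this is a contradiction.

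If $X$ exists, let $t$ be the outermost contact of its model on its stem. By Lemma 6(1), every other vertex of the model has two edge-disjoint directed paths to $t$. So a part not containing $t$ contains no vertex of the model. It is then a trap in $W$ that omits $X$, contrary to (M1).

**Step 2: choosing a curve $u$.** If some curve has a whole bank on $F$, let $u$ be that curve and $e$ either of its ends.

Otherwise, each side of $F$ includes at most one end of its own curve. Each corner of $F$ supplies at least one such end, and a node supplies two. So $F$ has no nodes and is bounded by a directed cycle
$$u_0\to u_1\to\dots\to u_{k-1}\to u_0.$$
These curves are distinct by Step 1. Call $u_i$ *bad* if some set $U\subseteq\widehat S\setminus\{u_i\}$ with at most one exit contains both objects on which $u_i$ ends. We claim that some $u_i$ is not bad.

Following the cycle shows that such a set $U$ meets it exactly in $u_{i+1},\dots,u_{i+j}$ for some $j\ge1$. Its exit is the end of $u_{i+j}$ on $u_{i+j+1}$. Choose $i$ and $U$ with $j$ least.

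By strong connectivity, a path of arrows leads from the other end of $u_{i+j}$ back to the cycle. Let $u_h$ be the first cycle curve it reaches. The path stays in $U$, so $i<h\le i+j$.

Suppose $u_h$ is bad, with witness $U'$. By the minimality of $j$, either $u_{i+j}\in U'$ or $u_{i+j}=u_h$. In both cases the first arrow of the path leads into $U'$. The path uses no arrow of the cycle, so it stays in $U'$. Thus $u_h\in U'$, a contradiction.

Let $u$ be a cycle curve that is not bad, and $e$ its end on the cycle.

**Step 3: cutting $u$.** Add an auxiliary curve that cuts off an empty corner at $e$, on the bank of $u$ away from $F$. Cut $u$ between that curve and $e$. Call the short piece $u^*$, and keep the name $u$ for the rest. Let $F$ be the top face and the empty corner the bottom face, and declare both blind.

If $e$ lies at a node, the auxiliary curve ends at that node and is treated as a dummy. It is never absorbed, because that node points to $u^*$ and the auxiliary curve points to $u$.

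By Step 1 this system is admissible, and it has smaller size. By induction we can contract it to a trap-free system. Lemma 6 turns that into a strip from $u^*$ to $u$. The curve $u^*$ hosts no contact, so the first vertex is a node $Y$. It lies on a blind face, so it is a sprout.

**Step 4: suppose $u$ does not end at $Y$.** Cut just right of $Y$. Draw the right part by Lemma 5, with $u$ on the real axis. Bend its left rays into parabolas through $(-L,0)$, keeping their right ends and slopes. For large $L$ this gives a parabolic drawing, as in the gluing of Lemma 5.

Put $Y$ at $(-L,0)$ and draw $u^*$ along the axis. Then $u^*\cup u$ is a single straight curve through $\infty$. Passing to a thin drawing and applying (X) shows that $\widehat S$ expands to an island.

**Step 5: suppose $u$ ends at $Y$.** We first check that $u$ is the entire top boundary to the right of $Y$. This is clear if a whole bank of $u$ lies on $F$.

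In the cycle case, let $U$ be the set given by (C) for $Y$. It contains both objects on which the uncut curve $u$ ends. Since $u$ is not bad, $u\in U$. So $u$ is the stem, and its free end is the only exit. Then $U$ contains the whole cycle, which proves the claim.

Draw $Y$ by Lemma 8(2) if $u$ or $u^*$ is its stem. The hypothesis there holds by the simplicity of the uncut system. Otherwise use Lemma 8(3). In either case, $u^*\cup u$ lies on the real axis through $\infty$ and the sides of $F$ are $\varepsilon$-exposed. The other legs can be drawn as rays into the open lower half-plane. Give dummy legs intermediate directions.

Now sweep the strip from left to right, keeping the curves that cross the sweep line as rays in the correct order. At each vertex, regard the current drawing as a node at the origin and do the following.

- If a curve begins on a ray, attach a new ray there, with a slightly different direction.
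- If a ray ends on a neighbouring ray, replace it by an arc with the same tangent at the origin, ending on that neighbour. The sector between them has angle less than $\pi$, so the arc stays inside it.
- If consecutive rays end at a node, bend them in the same way to a point on their bisector. Start the outgoing rays there, in directions near the bisector, and insert the island or sprout.

Then insert the previous drawing at the origin.

The curve $u$ never ends, so it stays straight. Everything is added in the lower half-plane, so the sides of $F$ remain $O(\varepsilon)$-exposed. Again $\widehat S$ expands to an island.

Steps 4 and 5 contradict the choice of $\mathcal I$. So only Cases 1 and 2 occur, and both preserve admissibility. ∎

## 7. Proof of Theorem 1

The octahedron has an orientation with all out-degrees 2, and hence a contact system without free ends. Let each free end of the given system end on its own small copy of this system. This gives a simple system $\Sigma$ without free ends.

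Add a horizontal line above $\Sigma$ and contract the islands of $\mathcal I$. By Proposition 9, further contractions make the system trap-free. Lemma 6 turns it into a strip, and Lemma 4 gives a parabolic drawing, hence a thin drawing by circular arcs.

Every non-dummy node is flexible by Lemmas 7 and 8, so we can insert all of them. Finally, delete the dummies, the line and the octahedra. What remains is the required drawing. ∎
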